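\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{{\rm E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Multiscale geometric reconstruction from unweighted nearest neighbor graphs of nearly logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of a data cloud is encoded in its directed, unweighted $k$-nearest neighbor graph. To each of a few tuples of vertices we attach a cone with a random tip, and we average over the tips a count of neighbor relations that are not reciprocated. The resulting features estimate increments of the log-density.

For $n$ points drawn from a smooth positive density on a bounded convex set in $\R^d$, $d\ge2$, this recovers the points and the density, uniformly and up to a similarity, whenever $k/\log n\to\infty$ and $k/n\to0$. Earlier results need $k$ to grow like a power of $n$. The order $\log n$ cannot be lowered.
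\end{abstract}

\section{Introduction}
Many methods for clustering and embedding begin by replacing a data cloud with its $k$-nearest neighbor graph, and in applications such as recommendation lists the graph is all that is observed. Let $X_1,\ldots,X_n$ be iid with an unknown density $f$ on $\R^d$. Suppose we only learn which $k$ points are closest to each $X_i$, without distances and without their order. Can the points and the density be recovered up to a similarity?

Positive answers are given by von Luxburg and Alamgir (2013), Terada and von Luxburg (2014) and Hashimoto et al.\ (2015), provided that
\begin{align}\label{old}
k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.
\end{align}
Arias-Castro (2017), who regards the first two proofs as incomplete, obtains consistency for $k\gg\sqrt{n\log n}$ when all distance comparisons among neighbors are supplied as well. However, the graph is already connected for $k$ of order $\log n$, and the simulations of Hashimoto et al.\ suggest that such degrees are enough. To our knowledge this question has remained open, with no consistency result for any $k=n^{o(1)}$. We settle it for $d\ge2$. Specifically, we\\[5pt]
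(i) construct estimators of the points and of the density that are uniformly consistent whenever $k/\log n\to\infty$ and $k/n\to0$;\\[3pt]
(ii) show that no estimator of the points is uniformly consistent for $k\le c\log n$;\\[3pt]
(iii) give a way of averaging very weak local signals along directions that are estimated from the same graph.\\[5pt]
The difficulty is the following. Neighborhoods have radius of order $r=(k/n)^{1/d}$. The asymmetry of a neighborhood contains a signal of size $r$ about $\nabla\log f$, and noise of size $k^{-1/2}$. Condition (\ref{old}) says that the signal dominates in every single neighborhood. For $k$ near $\log n$ the noise is larger by a power of $n$, and one has to average over a macroscopic region. This requires a common direction at all locations. The direction must be read off the graph, so its error is correlated with the noise, and even a logarithmically small correlation could swamp the signal.

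Our approach resembles a construction of Chandler and Polonik (2018) and uses their conditioning step. They let data points determine an axis, place a cone with a random tip on it, and analyze the resulting feature conditionally on the points defining the axis. Such a cone links two scales, since its tip sees the local density while its wide end sees the global geometry. We anchor the wide end at a tuple of landmark vertices and carry a coordinate system down the cone to the tip. The cone does two things for us. The data used far from the tip are independent of the data near the tip, which controls the bias. Of two parallel cones with distant tips, at least one has its tip outside the other, which controls the variance.

Section~\ref{pop} describes the construction for known positions, and section~\ref{constr} carries it out from the graph. Related concepts and tuning parameters are the subject of sections~\ref{relations} and \ref{tuning}. The results are stated in section~\ref{theory} and proved in section~\ref{proofs}.

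\section{Unreciprocated neighbors and cones of frames}\label{pop}
We work under the following assumptions.\\[5pt]
{\bf (A1)} {\em $d\ge2$, and $\Omega\subset\R^d$ is bounded, open and convex. The density $f$ is positive and continuously differentiable on $\overline\Omega$, and zero elsewhere.}\\[3pt]
{\bf (A2)} {\em $k/\log n\to\infty$ and $k/n\to0$.}\\[5pt]
Vertices are identified with data points. Let $N(x)$ be the set of the $k$ nearest neighbors of $x$, excluding $x$, and let $A_{xy}={\bf 1}\{y\in N(x)\}$. Write $B(x,t)$ for a ball, $|E|$ for volume, $v_d=|B(0,1)|$ and $\Lambda(E)=n\int_Ef$. Put
$$r=(k/n)^{1/d},\qquad \rho(x)=r\,(v_df(x))^{-1/d},\qquad \omega=k/\log n,$$
so that $\rho(x)$ is the typical radius of $N(x)$. Further, let
\begin{align*}
\delta&=1/\log\min(\omega,\,n/k,\,\log n),\\
\theta&=\sqrt\delta+\sup_{|x-y|\le\sqrt\delta}|\nabla\log f(x)-\nabla\log f(y)|.
\end{align*}
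Both tend to zero. A sequence is {\em negligible} if it tends to zero faster than every power of $\delta$. Examples are the positive powers of $r$, $1/\omega$, $1/k$ and $1/\log n$. Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d,\Omega,f$. Throughout, $n$ is large.

The first lemma identifies the signal. A point in a sparse region tends to name points in a denser region that do not name it in return.

\begin{lemma}[small scales]\label{signal}
Let $\xi$ be a Poisson process with intensity $nf$, let $B(x,5\rho(x))\subset\Omega$, and let $1.9\le\bar\rho/\rho(x)\le2.1$. For the graph built on $\xi\cup\{x\}$,
$$\E\,\frac1k\sum_{y\in\xi,\;|y-x|\le\bar\rho}(A_{xy}-A_{yx})(y-x)=\frac{\rho(x)^2}{d}\,\nabla\log f(x)+O(\theta r^2).$$
\end{lemma}

A {\em frame} is an affinely independent tuple $z=(z_0,\ldots,z_d)$. Its size is $L_z=|z_1-z_0|$. Gram--Schmidt orthonormalization of the $z_i-z_0$ gives vectors $e_1(z),\ldots,e_d(z)$ and coordinates
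$$t_z(y)=\big(\langle y-z_0,e_i(z)\rangle/L_z\big)_{i=1}^d.$$
Let $b_0=0$, and let $b_1,\ldots,b_d$ be the standard basis. For a sign $\sigma$ define the targets
$$p_i^\sigma=30b_1+b_i/4\quad(i\ne2),\qquad p_2^\sigma=30b_1+\sigma b_2/4.$$
They form a frame that is four times smaller, moved along the line through $z_0$ and $z_1$, and mirrored if $\sigma=-1$. With $\gamma=1/(2d)$, let
\begin{align}\label{eps}
\epsilon(s)=sr+(\omega s)^{-\gamma}+(\log n)^{-3}+k^{-\gamma}{\bf 1}\{s\le(\log n)^8\},\qquad \eta_j=\epsilon(4^j)^{1/2}.
\end{align}
Summing the four contributions separately gives
\begin{align}\label{sum}
\sum_{j=0}^m\eta_j=O(\sqrt\delta)\qquad\text{if }\;4^mr=O(\delta).
\end{align}

An {\em oracle step} at level $j$ draws a fair sign $\sigma$. It then draws $z'_0,\ldots,z'_d$ independently, with $z_i'$ uniform among the data points in the window $\{y:|t_z(y)-p_i^\sigma|\le\eta_j\}$. For a function $\varphi$ of frames, $O_j\varphi(z)$ is the mean of $\sigma\varphi(z')$ over these draws. It is set to zero if any window, for either sign, is empty.

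A {\em chain} consists of frames $z^m,z^{m-1},\ldots$ and signs $\sigma_m,\sigma_{m-1},\ldots$ such that $|t_{z^j}(z_i^{j-1})-p_i^{\sigma_j}|\le2\eta_j$ for all $i,j$. Each frame has a tip, a working ball and an inner ball:
$$a(z)=z_0+40L_ze_1(z),\qquad K(z)=B(z_0,34L_z),\qquad I(z)=B(a(z),20L_z).$$

\begin{lemma}[cones]\label{cones}
Let $4^mr=O(\delta)$. Every chain has the following properties.\\[3pt]
(a) Up to errors $O(\sqrt\delta)$, we have $4^{m-j}L_{z^j}/L_{z^m}=1$, $e_1(z^j)=e_1(z^m)$, $\sigma_m\cdots\sigma_{j+1}e_2(z^j)=e_2(z^m)$, and $t_{z^j}(z^j_i)=b_i$ for $j<m$.\\[3pt]
(b) $K(z^l)\subset I(z^j)$ for $l<j$, and $K(z^l)\cap I(z^j)=\emptyset$ for $l>j$.\\[3pt]
(c) The balls $K(z^l)$, $l>j$, lie in the circular cone with tip $a(z^j)$, axis direction $-e_1(z^m)$ and half-angle $\pi/3$.
\end{lemma}

\section{Construction of the features $\wh H(z)$ and of the estimators}\label{constr}
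Everything in this section uses only the graph and $d$. A feature or an estimator that is not well defined is set to zero.

{\it Distances.} Let $\Phi(t)=|B(0,1)\cap B(tb_1,1)|/v_d$ for $0\le t\le2$, and put
$$\ell(x,y)=\Phi^{-1}\big(\#(N(x)\cap N(y))/k\big).$$
A pair with $1/2\le\ell\le3/2$ is a {\em link} of cost $\ell$. Let $D(x,y)=\ell(x,y)$ if $\ell(x,y)\le3/2$. Otherwise let $D(x,y)$ be the least cost of a path of links from $x$ to $y$.

{\it Coordinates.} For a tuple $z$ of vertices and a vertex $y$ let
$$u_i(y)=\tfrac12\big(D(z_0,z_i)^2+D(z_0,y)^2-D(z_i,y)^2\big),\qquad i=1,\ldots,d.$$
Let $JJ^\top$ be the Cholesky factorization of the matrix $(u_i(z_l))_{i,l=1}^d$, and put
\begin{align}\label{coord}
\wh t_z(y)=J^{-1}u(y)/D(z_0,z_1).
\end{align}
If $D$ were a multiple of Euclidean distance, this would equal $t_z(y)$. The {\em candidates} of $z$ are the vertices with $D(z_0,y)\le31D(z_0,z_1)$. The operator $P_j$ is defined like $O_j$, with each window replaced by the set of candidates satisfying $|\wh t_z(y)-p_i^\sigma|\le\eta_j$.

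{\it Features.} Let $\wh W$ be the set of candidates with $|\wh t_z(x)-30b_1|\le1/4$, and let
$$V(z)=\frac1{k\,\#\wh W}\sum_{x\in\wh W}\;\sum_{y\text{ candidate}}(A_{xy}-A_{yx})\,\big\langle\wh t_z(y)-\wh t_z(x),b_2\big\rangle.$$
With $m$ the integer satisfying $200\le4^{-m}D(z_0,z_1)<800$, the feature of $z$ is
\begin{align}\label{feature}
\wh H(z)=d\,4^{-m}D(z_0,z_1)^2\,(P_m\cdots P_1V)(z).
\end{align}
It is an average over the distribution of tips, and it estimates $\log(f(z_2)/f(z_0))$.

{\it Estimators.} Call a vertex $x$ {\em exposed} if $A_{yx}=0$ for at least $\delta k$ points $y\in N(x)$. Counting hops without regard to direction, call a vertex {\em safe} if it is at least $\delta^{1/2}/r$ hops from every exposed vertex, and {\em central} if it is at least $\delta^{1/4}/r$ hops away.

The first $\lceil\delta^{-3d}\rceil$ vertices are the {\em landmarks}. A tuple $z$ of distinct landmarks is {\em accepted} if $z_0$ is safe, $\delta\le rD(z_0,z_1)\le2\delta$, and
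$$\big|D(z_i,z_l)/D(z_0,z_1)-|b_i-b_l|\big|\le\sqrt\delta\qquad\text{for all }i,l.$$
It then defines an arrow from $z_0$ to $z_2$ with value $\wh H(z)$.

Let $x^*$ be the first central landmark, and let $\pi(x)$ be a central landmark closest to $x$ in hops. Define $\log\wh f(x)$ as the sum of the values along a path with fewest arrows from $x^*$ to $\pi(x)$. Next give each arrow the length $rD(z_0,z_2)(v_d\wh f(z_0))^{-1/d}$, and let $\wh D(x,y)$ be the resulting undirected path distance between $\pi(x)$ and $\pi(y)$. Finally, apply (\ref{coord}) with $\wh D$ in place of $D$, using a tuple $z$ that maximizes $\det(u_i(z_l))$, and put $\wh X_i=\wh D(z_0,z_1)\,\wh t_z(X_i)$.

The operators in (\ref{feature}) can be applied one after another, so the number of operations is polynomial in $n$ for fixed $d$.

\section{Relations to other concepts}\label{relations}
\subsection{Shortest paths and conformal maps}
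Alamgir and von Luxburg (2012) show that hop distances approximate the distance of the Riemannian metric $f^{2/d}|dx|^2$. This metric does not determine the configuration. The uniform distribution on a ball and its image under a M\"obius automorphism of the ball give isometric spaces, although the samples are in general not similar. The directions of the edges tell them apart. The idea of estimating $\nabla\log f$ from local imbalances of edge counts, and then integrating, is due to von Luxburg and Alamgir (2013).

\subsection{Ordinal embedding and random geometric graphs}
Recovery from all distance comparisons is studied by Kleindessner and von Luxburg (2014), Arias-Castro (2017), Ellenberg and Jain (2019) and Arias-Castro et al.\ (2023). For graphs with a fixed connection radius, see D\'iaz et al.\ (2018) and Dani et al.\ (2022). There the unit of length is the same everywhere, whereas here its variation is the main unknown.

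Several of our tools are borrowed. Dani et al.\ also combine common neighbor counts with shortest paths. The use of isotropy and concentration in Lemma~\ref{metric} is familiar from Euclidean first passage percolation (Howard and Newman, 2001). The isolated clusters behind Theorem~\ref{lower} are the known obstruction to connectivity (Balister et al., 2005).

\section{Discussion of the tuning parameters}\label{tuning}
{\it Window widths.} The width $\eta_j$ has to be much larger than the coordinate error, so that $P_j$ is close to $O_j$ in total variation. The widths also have to be summable, so that the direction survives about $\log n$ steps. For $k$ near $\log n$, this is possible only because the relative accuracy of $D$ improves with the scale.

{\it Shape of the cone.} The numbers $30$ and $1/4$ matter only through Lemma~\ref{cones}.

{\it Landmark scale.} We let $\delta$ decrease slowly enough to work for all $f$ and $\Omega$ at once. The resulting rate is very slow, and we have not tried to optimize it.

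\section{Properties of the features and of the estimators}\label{theory}
Given a constant $C_1$, call a frame {\em well placed} if $\delta/C_1\le L_z\le C_1\delta$, $\max_i|t_z(z_i)-b_i|\le C_1\sqrt\delta$ and $B(z_0,200L_z)\subset\Omega$.

\begin{proposition}\label{prop}
Assume {\bf (A1)} and {\bf (A2)}. For every $C_1$ there is a $C$ such that
$$P\Big(\Big|\wh H(z)-\log\frac{f(z_2)}{f(z_0)}\Big|>C\theta\delta\;\Big|\;(X_1,\ldots,X_{d+1})=z\Big)$$
is negligible, uniformly over well placed frames $z$.
\end{proposition}

\begin{theorem}\label{main}
Assume {\bf (A1)} and {\bf (A2)}. There are random similarities $S_n$, with scale factors $\alpha_n\asymp1$, such that
$$\max_{i\le n}|\wh X_i-S_n(X_i)|=o_P(1),\qquad\max_{i\le n}\Big|\frac{\alpha_n^d\,\wh f(X_i)}{f(X_i)}-1\Big|=o_P(1).$$
\end{theorem}

\begin{theorem}\label{lower}
Assume {\bf (A1)}. There are $c_0,h>0$ such that, for $1\le k\le c_0\log n$ and any estimators $Y_1,\ldots,Y_n$ computed from the graph,
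$$\limsup_{n\to\infty}P\Big(\max_i|S(Y_i)-X_i|<h\text{ for some similarity }S\Big)\le\tfrac12.$$
\end{theorem}

{\sc Remarks.} (i) Since $\alpha_n^{-d}f(X_i)$ is the density of the transformed distribution at $S_n(X_i)$, the two assertions of Theorem~\ref{main} refer to the same copy of the model.

(ii) Apart from powers of $\delta$, averaging reduces the noise to $r^{d/2}(k^{-1/2}+r)$, against a signal of size $r$. Thus $d=2$ is the critical dimension. We make no claim for $d=1$, or for $k/\log n$ converging to a large constant.

\section{Proofs}\label{proofs}
We begin with the standard facts we use, followed by two lemmas that are proved in section~\ref{misc}. For a configuration $\xi$, let $\xi(E)$ be its number of points in $E$.

Call $\xi$ {\em regular} in a set $Q$ if
\begin{align}\label{reg}
|\xi(E)-\Lambda(E)|\le C_0\big(\sqrt{\Lambda(E)\log n}+\log n\big)
\end{align}
for all cubes, balls and intersections of two balls $E\subset Q$. For suitable $C_0$, the sample is regular in $\R^d$ with probability at least $1-n^{-11}$, by the Vapnik--Chervonenkis inequalities for relative deviations (see Bousquet et al., 2004). Conditioning on the number of points gives the same for a Poisson process with intensity $nf$, also after $d+1$ points are added.

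The Mecke formula (Last and Penrose, 2018, Theorem 4.4) states that, for a Poisson process $\xi$ with intensity measure $\Lambda$, the expected sum of $\varphi(x_1,\ldots,x_p;\xi)$ over tuples of distinct points equals $\int\E\,\varphi(x_1,\ldots,x_p;\xi\cup\{x_1,\ldots,x_p\})\,d\Lambda^p$.

Talagrand's (1995, Theorem 4.1.1) inequality for product measures states that $P(\mathcal A)\,P(d_T(\cdot,\mathcal A)\ge t)\le e^{-t^2/4}$. Here $d_T(\xi,\mathcal A)=\sup_w\inf_{\xi'\in\mathcal A}\sum_{q:\xi_q\ne\xi'_q}w_q$, with the supremum taken over nonnegative unit vectors $w$.

Now let $Q=B(x_0,R_Q)\subset\Omega$ with $R_Q\asymp\delta$, and write $tQ=B(x_0,tR_Q)$. Put $\rho=\rho(x_0)$, so that $\rho(x)=\rho(1+O(\delta))$ on $Q$. Partition $\R^d$ into cubes $q$ of diameter $\rho$. For $q$ meeting $0.9Q$, let
$$\beta_q=k^{-1}\big(1+\sup_E|\xi(E)-\Lambda(E)|\big),$$
where $E$ ranges over balls and intersections of two balls in the $10\rho$-neighborhood of $q$. Regularity in $Q$ implies $\beta_q\le C\omega^{-1/2}$. The supremum of an empirical process over a VC-class has sub-Gaussian tails (van der Vaart and Wellner, 1996, Theorem 2.14.9). Conditioning on the number of points in the neighborhood, we obtain for Poisson processes, with or without $d+1$ added points,
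\begin{align}\label{tail}
P(\beta_q>t)\le C\exp\{-ck\min(t,t^2)\}.
\end{align}

\begin{lemma}\label{local}
Let $\xi$ be a finite configuration, and let $x\in\xi\cap q\cap0.9Q$.\\[3pt]
(a) $\nu(x):=k^{-1}\#\{y\in\xi:|y-x|\le2\rho,\;A_{xy}\ne A_{yx}\}\le C(\beta_q+r)$.\\[3pt]
If $\xi$ is regular in $Q$, then also the following hold.\\[3pt]
(b) The distance from $x$ to its $k$-th neighbor is $\rho(x)(1+O(\beta_q+r))$, and all vertices adjacent to $x$ are within $2\rho$ of it. Moreover, $\ell(x,y)$ and $|x-y|/\rho(x)$ differ by at most $C(\beta_q+r)$ whenever one of them is at most $1.6$.\\[3pt]
(c) If $x\in Q/4$, and $y\in\xi$ satisfies $\min(|x-y|,\rho D(x,y))\le R_Q/2$, then
$$D(x,y)=(1+O(\delta))|x-y|/\rho+O(\delta),$$
and a path attaining $D(x,y)$ stays within $(1+O(\delta))|x-y|$ of $x$.
\end{lemma}

\begin{lemma}\label{metric}
Let $\xi\cap Q$ be a Poisson process with intensity $nf$ together with $d+1$ fixed points. There is an event $\mathcal G$, determined by $\xi\cap Q$ and of probability at least $1-n^{-10}$, on which $\xi$ is regular in $Q$ and the following holds. For every $s\ge1$ and every ball of radius $34s\rho$ in $Q/4$, there is a $\kappa\asymp1/\rho$ such that
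$$\big|D(y,y')-\kappa|y-y'|\big|\le Cs\,\epsilon(s)$$
for all vertices $y,y'$ in that ball.
\end{lemma}

\subsection{Proofs of main results}
In outline, we expand $P_m\cdots P_1V$ according to the lowest level at which an oracle step is taken. That step jumps into an inner ball which the earlier steps have not looked at. If the intensity were constant there, the random mirroring would make the mean of everything that follows exactly zero. Hence each correction term has a mean proportional to $r$, and each lower level contributes a small factor $\sqrt\delta$.\\

{\sc Proof of Proposition~\ref{prop}.} Denote the given frame by $z^*$. Let $L=L_{z^*}$, $Q=B(z_0^*,200L)$, $\lambda=nf(z^*_0)$ and $g=\nabla\log f(z_0^*)$.

{\it Step 1: Poissonization.} Let $n'=n-d-1$ and $p=\int_Qf\le1/2$. The law of the other sample points in $Q$ has a density with respect to the Poisson process with intensity $nf$ on $Q$. At configurations with $i$ points, it equals
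\begin{align}\label{depois}
P\big({\rm Poi}(n(1-p))=n'-i\big)\big/P\big({\rm Poi}(n)=n'\big)\le C.
\end{align}
All exceptional events below are determined by the points in $Q$. We may therefore work in the setting of Lemma~\ref{metric}.

By Lemma~\ref{local}(c), the integer $m$ in (\ref{feature}) satisfies $190\le4^{-m}L/\rho\le810$ on $\mathcal G$. There are at most two such integers, and we fix one. Then $4^mr\asymp\delta$. All frames below belong to chains starting at $z^m=z^*$. A frame $z$ of level $j$ thus satisfies $100\le L_z/(4^j\rho)\le1000$ and $K(z)\subset Q/4$.

{\it Step 2: Local versions.} Let $z$ be a frame of vertices of level $j$, and suppose that $\mathcal G$ holds. Formula (\ref{coord}) is a scale invariant function of the distances, and it is smooth near the frame $(b_0,\ldots,b_d)$. By Lemma~\ref{metric},
\begin{align}\label{coorderr}
|\wh t_z(y)-t_z(y)|\le C\eta_j^2\qquad\text{for all vertices }y\in K(z).
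\end{align}
By Lemma~\ref{local}(c), the candidates lie within $31.1L_z$ of $z_0$ and include all vertices within $30.9L_z$.

Put $h_j=(\omega4^j)^{-\gamma}4^j\rho$. A ball or cube $E\subset K(z)$ of diameter at least $ch_j$ has $\Lambda(E)\ge c(\omega4^j)^{1/2}\log n$. As $\gamma\le1/4$, (\ref{reg}) gives
\begin{align}\label{counts}
\xi(E)=nf(z_0)|E|\,(1+O(\eta_j^2)).
\end{align}
Each estimated window is sandwiched between the true windows of radii $\eta_j\pm C\eta_j^2$. Therefore,
\begin{align}\label{close}
\begin{array}{l}\text{the estimated windows lie in the true windows of radius }2\eta_j,\text{ and}\\
\text{the laws of the two steps differ by at most }C\eta_j\text{ in total variation.}\end{array}
\end{align}
At level $0$, let $W=\{x\in\R^d:|t_z(x)-30b_1|\le1/4\}$ and
$$U_0(z)=\frac1{k\lambda|W|L_z}\sum_{x\in\xi\cap W}\;\sum_{y\in\xi,\;|y-x|\le2\rho}(A_{xy}-A_{yx})\langle y-x,e_2(z)\rangle.$$
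By (\ref{coorderr}) and (\ref{counts}), the weights $1/\#\wh W$ on $\wh W$ and $1/(\lambda|W|)$ on $\xi\cap W$ differ by $O(\sqrt\delta)$ in $\ell_1$-norm. With $2W$ the concentric ball of twice the radius, (\ref{coorderr}) and Lemma~\ref{local}(b) now give
\begin{align}\label{close0}
|V(z)-U_0(z)|\le C\sqrt\delta\max_{x\in\xi\cap2W}\nu(x).
\end{align}

Next we define $\wt P_j$ and $\wt V$ for {\em every} configuration. Carry out the construction of $P_j$ or $V$ at $z$ using only those vertices whose $k$-nearest neighbor ball is contained in $K(z)$, with their sets $N(\cdot)$ unchanged. Keep the result if it is well defined and satisfies (\ref{close}) or (\ref{close0}), respectively. Otherwise use $O_j$ or $U_0$ instead.

These versions depend only on $z$ and $\xi\cap K(z)$. They are invariant when one isometry is applied to both $z$ and $\xi$, because $\rho$ and $\lambda$ are fixed numbers. On $\mathcal G$ they agree with $P_j$ and $V$. Indeed, by Lemma~\ref{local} the optimal paths from the $z_i$ to the candidates stay in $B(z_0,33.5L_z)$, where neighbor balls have radius at most $2\rho\le L_z/50$, and removing vertices cannot create candidates. It thus suffices to study $T=(\wt P_m\cdots\wt P_1\wt V)(z^*)$.

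{\it Step 3: Expansion.} Let $\Psi_0=\wt V-U_0$, and for $j\ge1$ let
$$U_j=O_j\Psi_{j-1},\qquad\Psi_j=(\wt P_j-O_j)\Psi_{j-1}.$$
Since $\wt P_j\Psi_{j-1}=U_j+\Psi_j$, we have
\begin{align}\label{expansion}
T=\sum_{j=0}^{m-1}T_j+(U_m+\Psi_m)(z^*),\qquad T_j=(\wt P_m\cdots\wt P_{j+1}U_j)(z^*).
\end{align}
The variable $U_j(z)$ is defined for any deterministic frame $z$ of level $j$. By Lemma~\ref{cones}(b), it depends only on $\xi\cap I(z)$.

Let $\beta$ be the largest $\beta_q$ over the $O(4^{jd})$ cubes meeting $I(z)$. By (\ref{close}), (\ref{close0}) and Lemma~\ref{local}(a), every configuration satisfies
\begin{align}\label{pathwise}
|U_j(z)|+|\Psi_j(z)|\le C(C\sqrt\delta)^j(1+\beta)(\beta+r).
\end{align}
We apply (\ref{tail}) and absorb the number of cubes into $C^j$. This yields
\begin{align}\label{norm}
\|U_j(z)\|_2\le C(C\sqrt\delta)^j(k^{-1/2}+r).
\end{align}
In the same way, the last term of (\ref{expansion}) has $L_2$-norm at most $C16^{-m}\le Cr^2/\delta^2$.

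{\it Step 4: Means.} Let $\bar u_j(z)=\E\,U_j(z)$. The Mecke formula and Lemma~\ref{signal} give
\begin{align}\label{mean0}
\bar u_0(z)=\frac{\rho^2}{d\,L_z}\big(\langle g,e_2(z)\rangle+O(\theta)\big).
\end{align}
Now let $j\ge1$, and let $\mathcal R$ be the reflection that changes the sign of the second coordinate of $t_z$. It preserves $I(z)$ and exchanges the windows belonging to the two signs. As $\Psi_{j-1}$ is invariant under isometries, replacing $\xi$ by $\mathcal R\xi$ changes the sign of $U_j(z)$. So $U_j(z)$ has mean zero under a constant intensity.

For $0\le v\le1$, let $\E_v$ refer to the intensity $\lambda_v=(1-v)nf(a(z))+vnf$. Lemma~\ref{local}(a) and (\ref{tail}) use only an upper bound and a Lipschitz bound on the density, so (\ref{norm}) holds under each $\E_v$. Differentiating the Poisson likelihood shows that $\frac d{dv}\E_vU_j(z)$ is the covariance of $U_j(z)$ with $\sum_{x\in\xi\cap I(z)}(\lambda_1-\lambda_0)(x)/\lambda_v(x)$. This sum has variance
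$$\int_{I(z)}\frac{(\lambda_1-\lambda_0)^2}{\lambda_v}\le CnL_z^{d+2}\le C4^{j(d+2)}kr^2.$$
We integrate over $v$ using the Cauchy--Schwarz inequality, and we also use $|\bar u_j(z)|\le\|U_j(z)\|_2$. For $j\ge1$ this gives
\begin{align}\label{meanj}
|\bar u_j(z)|\le(C\sqrt\delta)^j(k^{-1/2}+r)\min(1,\sqrt k\,r)\le2(C\sqrt\delta)^jr.
\end{align}

{\it Step 5: The distribution of tips.} Fix $j<m$. Write $T_j=\sum_\zeta w(\zeta)U_j(z^j)$, where $\zeta$ runs over chains of vertices from $z^*$ down to level $j$. Here $w(\zeta)$ is $\sigma_m\cdots\sigma_{j+1}$ times the probability of drawing $\zeta$. Thus $\sum|w(\zeta)|\le1$, with equality on $\mathcal G$. We claim that on $\mathcal G$, for every ball $E$ of radius $O(4^j\rho)$,
\begin{align}\label{spread}
\sum_{\zeta:\,a(z^j)\in E}|w(\zeta)|\le C\delta^{-3d/2}(4^jr)^d.
\end{align}

Fix $\xi\in\mathcal G$ and draw the chain. At each level $l<m$, move each vertex of $z^l$ to an independent uniform point of its cell in a cubic grid of mesh $h_l$. Call the result $\bar z^l$, and let $\bar z^m=z^*$. Note that $h_{l-1},h_l\le C\eta_l^2L_{z^l}$. Given the past and $\sigma_l$, the points $\bar z_i^{l-1}$ are independent. By (\ref{coorderr}), they lie in the balls
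$$\{y:|t_{\bar z^l}(y)-p_i^{\sigma_l}|\le\eta_l+C\eta_l^2\}.$$
By (\ref{counts}), applied to cells and to windows, their densities are at most $1+C\eta_l$ times the uniform densities on these balls. By (\ref{sum}), the law of $(\bar z^l)_l$ is therefore at most twice the law of the Markov chain that draws uniformly from these balls.

The transitions of that Markov chain commute with translations. Its first frame is uniform on a product of balls of radius at least $\eta_mL\ge c\delta^{3/2}$. This law is at most $C$ times the law under which $\bar z_0^{m-1}$ is uniform on its ball, while the differences $\bar z_i^{m-1}-\bar z_0^{m-1}$ are independent of it and uniform on balls of twice the radius. Under the latter law, $\bar z_0^j$ is $\bar z_0^{m-1}$ plus an independent vector, so it has density at most $C\delta^{-3d/2}$. Since $|a(z^j)-\bar z_0^j|\le C4^j\rho$, this proves (\ref{spread}).

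{\it Step 6: Fluctuations.} Let $Z(\zeta)=U_j(z^j)-\bar u_j(z^j)$ and $M_j=\sum_\zeta w(\zeta)Z(\zeta)$. The weight $w(\zeta)$ depends only on the points in $K(\zeta)=\bigcup_{l>j}K(z^l)$, and this set contains all vertices of $\zeta$. Expand $\E M_j^2$ as a sum over pairs $\zeta,\zeta'$, with final tips $a,a'$ and final inner balls $I,I'$.

Suppose first that $|a-a'|>10^5\cdot4^j\rho$. By symmetry we may assume $\langle a-a',e_1(z^*)\rangle\ge0$. Then $a$ is at distance at least $|a-a'|/2$ from the cone of $\zeta'$ in Lemma~\ref{cones}(c). Together with Lemma~\ref{cones}(b), this shows that $I$ is disjoint from $K(\zeta)\cup K(\zeta')\cup I'$. Apply the Mecke formula, separately for each pattern of coincidences among the vertices of the two chains. None of the added points lies in $I$. So $Z(\zeta)$ is centered and independent of $w(\zeta)w(\zeta')Z(\zeta')$, and these pairs contribute zero.

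For the other pairs we use $2|ZZ'|\le Z^2+Z'^2$. On $\mathcal G$, their sum is at most the right side of (\ref{spread}) times $\sum|w(\zeta)|Z(\zeta)^2$. By the Mecke formula and $I\cap K(\zeta)=\emptyset$, the last sum has mean at most $\sup_z\|U_j(z)\|_2^2$. The complement of $\mathcal G$ contributes $O(n^{-4})$, by the Cauchy--Schwarz inequality, (\ref{pathwise}) and $\E\max_q(1+\beta_q)^8\le Cn$. With (\ref{norm}) and $m\le C\log n$, we obtain
\begin{align}\label{fluct}
\sum_{j<m}\|M_j\|_2\le C\delta^{-3d/4}r^{d/2}(k^{-1/2}+r)+Cn^{-2}\log n.
\end{align}
Because $d\ge2$, this is $r$ times a negligible quantity.

{\it Step 7: Conclusion.} By Chebyshev's inequality, $\sum_jM_j$ and the last term of (\ref{expansion}) are $O(\theta r)$ outside an event of negligible probability. By (\ref{meanj}), the means with $j\ge1$ contribute $O(\sqrt\delta\,r)$. On $\mathcal G$, (\ref{mean0}) and Lemma~\ref{cones}(a) evaluate the term $j=0$, and we arrive at
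$$T=\frac{4^m\rho^2}{d\,L}\langle g,e_2(z^*)\rangle+O(\theta r).$$
Since $D(z_0^*,z_1^*)=(1+O(\delta))L/\rho$, it follows that $\wh H(z^*)=L\langle g,e_2(z^*)\rangle+O(\theta\delta)$. As $z^*$ is well placed, this equals $\log(f(z_2^*)/f(z_0^*))+O(\theta\delta)$.\hfill$\square$\\

{\sc Proof of Theorem~\ref{main}.} By convexity, $\Lambda(B(x,t))\asymp nt^d$ for $x\in\overline\Omega$ and $t\le1$. With probability tending to one, the sample is regular in $\R^d$ and the landmarks are $\delta^2$-dense in $\Omega$. We work on this event.

Let $R(x)$ be the distance from $x\in\overline\Omega$ to its $(k+1)$-st closest sample point. This function is $1$-Lipschitz, and at a vertex it is the radius of $N(x)$. By (\ref{reg}), $R\asymp r$, and the sample is $o(r)$-dense in $\Omega$. So the number of hops between two vertices is between $c|x-y|/r$ and $C(1+|x-y|/r)$.

We first locate the exposed vertices. The proofs of Lemma~\ref{local}(a) and (b) use only a neighborhood of radius $O(r)$. They show that every exposed vertex is within $Cr$ of $\partial\Omega$.

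Conversely, let $x_0\in\partial\Omega$, let $u$ be the direction from $x_0$ to a fixed interior point, and put $x_{l+1}=x_l+R(x_l)u$. At least half of each ball around $x_0$ lies outside $\Omega$, so $R(x_0)\ge(2^{1/d}-o(1))\rho(x_0)$. After a bounded number of steps, $x_l$ is at distance at least $2\rho(x_0)$ from $\partial\Omega$, and then $R(x_l)=(1+o(1))\rho(x_0)$. Hence $R(x_{l+1})\le R(x_l)-10h$ for some bounded $l$ and some $h\asymp r$. Let $x$ be a vertex within $o(r)$ of $x_l$. Each of the at least $ck$ vertices $y\in B(x_{l+1}-3hu,h)$ satisfies
$$R(y)\le R(x_l)-6h<|y-x|<R(x).$$
So $x$ is exposed. It follows that the number of hops from any vertex $y$ to the exposed vertices is of order ${\rm dist}(y,\partial\Omega)/r$, up to an additive constant.

Safe vertices are thus at distance at least $c\sqrt\delta$ from $\partial\Omega$. By Lemma~\ref{local}(c), accepted tuples are well placed for some $C_1$. The number of tuples of landmarks is bounded by a power of $1/\delta$. By Proposition~\ref{prop} and a union bound, with probability tending to one every arrow estimates its increment of $\log f$ with error $O(\theta\delta)$.

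Suppose that $x,y$ are landmarks, $x$ is safe, and $r|x-y|/\rho(x)\in[1.1\delta,1.9\delta]$. Complete them to a similar copy of $(b_0,\ldots,b_d)$ with $z_0=x$ and $z_2=y$, and move the other points by at most $\delta^2$ to landmarks. By Lemma~\ref{local}(c) the tuple is accepted, so there is an arrow from $x$ to $y$.

The segment between two central landmarks stays at distance at least $c\delta^{1/4}$ from $\partial\Omega$, by convexity. All landmarks within $O(\delta)$ of it are therefore safe. We can follow it by $O(1/\delta)$ arrows, staying within $\delta^2$ of the segment until a final detour of two steps. Also, $|x-\pi(x)|\le C\delta^{1/4}$ for all vertices. Consequently, uniformly in $x$,
$$\log\wh f(x)=\log(f(x)/f(x^*))+O(\theta+\delta^{1/4}).$$
This is the second assertion, with $\alpha_n=f(x^*)^{1/d}$.

The length of each arrow is now $(1+o(1))\alpha_n|z_2-z_0|$. The triangle inequality and the paths just described give $\wh D(x,y)=\alpha_n|x-y|+o(1)$ uniformly. The sample contains a simplex of volume bounded away from zero, so the tuple maximizing the determinant also spans such a simplex. On bounded frames of this kind, (\ref{coord}) is uniformly continuous in the distances. This gives the first assertion.\hfill$\square$\\

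{\sc Proof of Theorem~\ref{lower}.} Choose balls $Q_1,Q_2\subset\Omega$ of a small fixed radius $h$, with centers $10h$ apart. For $x\in Q_i$ write $\rho=\rho(x)$, and split $B(x,5\rho)\setminus B(x,4\rho)$ into $O(1)$ cells of diameter at most $\rho/2$ and volume at least $c\rho^d$.

Consider the event that $B(x,\rho)$ contains exactly $k+1$ points, $B(x,4\rho)$ contains no others, and each cell contains at least $k+1$ points. On it, the inner points form a complete directed graph. No edge enters this cluster, because a point $y$ with $|y-x|\ge4\rho$ has a whole cell within distance $\big||y-x|-4.5\rho\big|+\rho/2<|y-x|-\rho$.

For a Poisson process the event has probability at least $e^{-Ck}$, and each $Q_i$ contains $cn/k$ disjoint balls $B(x,5\rho)$. For small $c_0$, both $Q_i$ therefore contain such a cluster with probability tending to one. By the bound (\ref{depois}), the same holds for the sample.

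Condition on the unlabeled point set, so that the labeling is uniformly distributed. Fix a cluster and a further vertex $y_i$ in each $Q_i$. Exchanging the labels of the two clusters does not change the labeled graph. An estimate with error below $h$ tells correctly whether a given cluster label is closer to $y_1$ or to $y_2$. It can do so for at most one of the two labelings.\hfill$\square$

\subsection{Proofs of the technical results}\label{misc}

{\sc Proof of Lemma~\ref{signal}.} Let $\Gamma$ have the Gamma$(k,1)$ distribution, so that $P({\rm Poi}(s)\le k-1)=P(\Gamma>s)$. For a unit vector $u$ let $\Lambda_0(t)=\Lambda(B(x,t))$ and $\Lambda_1(t,u)=\Lambda(B(x+tu,t))$. By the Mecke formula, the expectation equals
$$\frac1k\,\E\int_{S^{d-1}}\int_0^{\bar\rho}\big[{\bf 1}\{\Lambda_0(t)<\Gamma\}-{\bf 1}\{\Lambda_1(t,u)<\Gamma\}\big]\,nf(x+tu)\,t^d\,dt\;u\,du.$$
The event $\Gamma\notin[k/2,2k]$ contributes $O(re^{-ck})=O(\theta r^2)$. Otherwise the solution of $\Lambda_0(t)=\Gamma$ is $t_\Gamma=\rho(x)(\Gamma/k)^{1/d}(1+O(r))<\bar\rho$. With $g=\nabla\log f(x)$, we have
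$$\log(\Lambda_1/\Lambda_0)=t\langle g,u\rangle+O(\theta r),\qquad t\Lambda_0'/\Lambda_0=d+O(r).$$
So $\{t:\Lambda_1<\Gamma\}$ lies between the two intervals with left endpoint $0$ and right endpoints $t_\Gamma-t_\Gamma^2\langle g,u\rangle/d\pm C\theta r^2$. The inner integral is therefore
$$nf(x)\,t_\Gamma^{d+2}\langle g,u\rangle/d+O(\theta kr^2).$$
To finish, note that $\int uu^\top du$ is $v_d$ times the identity, that $nf(x)v_d\rho(x)^d=k$, and that $\E(\Gamma/k)^{1+2/d}=1+O(k^{-1/2})$.\hfill$\square$\\

{\sc Proof of Lemma~\ref{cones}.} Consider one step from $z$ to $z'$ at level $j$. Gram--Schmidt orthonormalization is smooth near the target frame. So, up to errors $O(\eta_j)$, we have $L_{z'}/L_z=1/4$, $e_1(z')=e_1(z)$, $e_2(z')=\sigma e_2(z)$ and $t_{z'}(z'_i)=b_i$. Since $30+40/4=40$, the tip moves by $O(\eta_jL_z)$.

With (\ref{sum}) this gives (a), and also $|a(z^l)-a(z^j)|=O(\sqrt\delta)\max(L_{z^l},L_{z^j})$. The points of $K(z)$ are at distances between $6L_z$ and $74L_z$ from $a(z)$. Thus (b) follows from $74/4<20<6\cdot4$, and (c) follows from $34/40<\sin(\pi/3)$.\hfill$\square$\\

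{\sc Proof of Lemma~\ref{local}.} (a) Let $t=|x-y|\le2\rho$ and $A_{xy}\ne A_{yx}$. Then $k$ lies between $\xi(B(x,t))$ and $\xi(B(y,t))$, up to an error of $2$. The $\Lambda$-measures of these two balls differ by $O(kr)$, so $|\Lambda(B(x,t))-k|\le Ck(\beta_q+r)$. All such $y$ therefore lie in an annulus around $x$ of $\Lambda$-measure at most $Ck(\beta_q+r)$. Its number of points obeys a bound of the same form.

(b) A ball of radius at least $1.5\rho$ that meets $B(x,1.5\rho)$ contains a ball of radius $1.5\rho$ inside $B(x,5\rho)$, and hence more than $k+1$ points. So every neighbor ball meeting $B(x,1.5\rho)$ has radius below $1.5\rho$. As it contains $k+1$ points, its radius is $\rho(x)(1+O(\beta_q+r))$. Consequently,
$$\#(N(x)\cap N(y))/k=\Phi\big(\min(2,|x-y|/\rho(x))\big)+O(\beta_q+r).$$
It remains to note that $\Phi'$ is bounded away from zero on $[0,1.9]$.

(c) If $\ell(x,y)\le3/2$, use (b). Otherwise, (b) shows that a link starting in $0.9Q$ costs $1+O(\delta)$ times its length divided by $\rho$. This gives the lower bound, and it confines optimal paths as asserted once we have the upper bound.

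For the upper bound, divide the segment from $x$ to $y$ into pieces of length between $0.7\rho$ and $1.4\rho$. A division point in a cube $q'$ has a vertex within $C\beta_{q'}^{1/d}\rho$, by the definition of $\beta_{q'}$. These vertices form a path of links of the required cost.\hfill$\square$\\

{\sc Proof of Lemma~\ref{metric}.} By the construction just given, regularity implies that two vertices at distance $t\rho$ in $0.8Q$ are joined by links of total cost at most $2t+4$. (For $t<0.7$, pass through a third vertex.) In particular, an optimal path visits each cube $O(1)$ times.

{\it Moderate scales.} By (\ref{tail}), $\E\exp\{ck\min(\beta_q,1)^2\}\le C$. The cubes split into $O(1)$ classes within which the $\beta_q$ are independent. By H\"older's inequality, $\E\exp\{c'k\sum\min(\beta_q,1)^2\}\le C^N$ for any set of $N$ cubes.

Call two cubes adjacent if they are within $3\rho$. There are at most $nC^N$ connected sets of $N$ cubes. By Markov's inequality, with probability at least $1-n^{-11}$ all of them satisfy $\sum\min(\beta_q,1)^2\le C(N+\log n)/k$. On the regular event, H\"older's inequality then gives, for $N\le Cs$,
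\begin{align}\label{animal}
\sum\beta_q^{1/d}\le Cs\big(k^{-\gamma}+(\omega s)^{-\gamma}\big).
\end{align}
Let $x$ be the center of the ball in the lemma. Within distance $O(s\rho)$ of $x$, the function $\rho(\cdot)$ varies by a factor $1+O(sr)$. Apply Lemma~\ref{local}(b) and (\ref{animal}) to an optimal path, and also to the path along the segment. We obtain
$$\big|D(y,y')-|y-y'|/\rho(x)\big|\le Cs\big(sr+k^{-\gamma}+(\omega s)^{-\gamma}\big).$$
This proves the lemma unless $s>S:=(\log n)^8$ and $k<(\log n)^{6d}$, which we now assume.

{\it The homogeneous model.} Consider a Poisson process with intensity $k/v_d$ on $\R^d$. For $x,y\in\R^d$, let $D^*(x,y)$ be the least cost of a polygonal path made of two kinds of segments. A link whose endpoints both have neighbor radius at most $2$ may be used at cost $\ell$. An arbitrary segment of length $t$ may be used at cost $10(1+t)$.

Such links have length at most $4$. Hence $|x-y|/8\le D^*(x,y)\le10(1+|x-y|)$, and $D^*(x,y)$ depends only on the points within distance $C(1+|x-y|)$ of $x$. Its law depends only on $|x-y|$, and we denote a median by $\psi(|x-y|)$.

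View the process as a product over unit cubes. For a configuration $\xi$, let $\mathcal J$ be the set of cubes within distance $2$ of an endpoint of a link on an optimal path. Then $\#\mathcal J\le C(1+|x-y|)$. By optimality, each cube affects $O(1)$ of these links, and each affected link can be replaced by a segment of bounded cost. So for every $\xi'$,
\begin{align}\label{lip}
D^*(x,y;\xi')\le D^*(x,y;\xi)+C\,\#\{q\in\mathcal J:\xi_q\ne\xi'_q\}.
\end{align}
Talagrand's inequality, with equal weights on $\mathcal J$, now gives
$$P(D^*\le t)\,P(D^*\ge t+u)\le\exp\{-cu^2/(1+|x-y|)\},\qquad u>0.$$
Let $\Delta=\sqrt S\log n$. A union bound over a unit grid and the triangle inequality for $D^*$ show that, with probability at least $1-e^{-c\log^2n}$,
\begin{align}\label{conc}
|D^*(x,y)-\psi(|x-y|)|\le\Delta\qquad\text{for all }x,y\in B(0,2S).
\end{align}

Fix a configuration satisfying (\ref{conc}), and let $|y|=t+t'\le S$. The triangle inequality gives $\psi(t+t')\le\psi(t)+\psi(t')+3\Delta$. An optimal path from $0$ to $y$ first leaves $B(0,t)$ no later than it last enters $B(y,t')$. Cutting it at these two points costs $O(1)$, so $\psi(t+t')\ge\psi(t)+\psi(t')-C\Delta$.

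Put $\mu=\psi(S)/S\asymp1$ and $e(t)=|\psi(t)-\mu t|$. Then $e(t)\le e(2t)/2+C\Delta$ for $t\le S/2$, and $e(t)\le e(S-t)+C\Delta$ for $t>S/2$. Hence $\sup_{t\le S}e(t)\le C\Delta$.

{\it Transfer.} Fix $x\in0.8Q$ and measure lengths in units of $\rho(x)$. On the ball of radius $CS$ around $x$, the likelihood ratio of our Poisson process with respect to the homogeneous one has second moment at most $\exp(CkS^{d+2}r^2)\le2$. By the Cauchy--Schwarz inequality, (\ref{conc}) still holds with probability at least $1-e^{-c'\log^2n}$. By (\ref{lip}), the $d+1$ fixed points change $D^*$ by $O(1)$.

On the regular event, a segment between two vertices can be replaced by cheaper links, so $|D^*-D|\le C$ for vertices. We take a union bound over $x$ in a grid of mesh $\rho$ and return to the original units. For all vertices $y,y'\in0.79Q$ with $|y-y'|\le S\rho/2$, we get
$$\big|D(y,y')-\mu|y-y'|/\rho(y)\big|\le C\Delta.$$

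Finally, let $y,y'$ lie in the ball of the lemma, with center $x$. Cut an optimal path into $O(s/S)$ pieces of cost at most $S/4$, and cut the segment from $y$ to $y'$ into $O(s/S)$ pieces of length at most $S\rho/4$. Summing the last display over the pieces yields
$$\big|D(y,y')-\mu|y-y'|/\rho(x)\big|\le Cs\,(\Delta/S+sr).$$
Since $\Delta/S=(\log n)^{-3}$, the proof is complete.\hfill$\square$

\section{References}
\begin{description}
\item Alamgir, M. and von Luxburg, U. (2012): Shortest path distance in random $k$-nearest neighbor graphs. {\it Proc. ICML.}
\item Arias-Castro, E. (2017): Some theory for ordinal embedding. {\it Bernoulli} {\bf 23}, 1663--1693.
\item Arias-Castro, E., Berenfeld, C. and Kane, D. (2023): Theoretical foundations of ordinal multidimensional scaling, including internal unfolding and external unfolding. arXiv:2310.00211.
\item Balister, P., Bollob\'as, B., Sarkar, A. and Walters, M. (2005): Connectivity of random $k$-nearest-neighbour graphs. {\it Adv. Appl. Probab.} {\bf 37}, 1--24.
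\item Bousquet, O., Boucheron, S. and Lugosi, G. (2004): Introduction to statistical learning theory. {\it Lecture Notes in Computer Science} {\bf 3176}. Springer.
\item Chandler, G. and Polonik, W. (2018): Multiscale geometric feature extraction for high-dimensional and non-Euclidean data with applications. arXiv:1811.10178.
\item Dani, V., D\'iaz, J., Hayes, T.P. and Moore, C. (2022): Improved reconstruction of random geometric graphs. {\it Proc. ICALP.}
\item D\'iaz, J., McDiarmid, C. and Mitsche, D. (2018): Learning random points from geometric graphs or orderings. arXiv:1809.09879.
\item Ellenberg, J.S. and Jain, L. (2019): Convergence rates for ordinal embedding. arXiv:1904.12994.
\item Hashimoto, T., Sun, Y. and Jaakkola, T. (2015): Metric recovery from directed unweighted graphs. {\it Proc. AISTATS.}
\item Howard, C.D. and Newman, C.M. (2001): Geodesics and spanning trees for Euclidean first-passage percolation. {\it Ann. Probab.} {\bf 29}, 577--623.
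\item Kleindessner, M. and von Luxburg, U. (2014): Uniqueness of ordinal embedding. {\it Proc. COLT}, 40--67.
\item Last, G. and Penrose, M. (2018): {\it Lectures on the Poisson Process.} Cambridge University Press.
\item Talagrand, M. (1995): Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. IH\'ES} {\bf 81}, 73--205.
\item Terada, Y. and von Luxburg, U. (2014): Local ordinal embedding. {\it Proc. ICML.}
\item van der Vaart, A.W. and Wellner, J.A. (1996): {\it Weak Convergence and Empirical Processes.} Springer.
\item von Luxburg, U. and Alamgir, M. (2013): Density estimation from unweighted $k$-nearest neighbor graphs: a roadmap. {\it Adv. Neural Inf. Process. Syst.} {\bf 26}.
\end{description}
\end{document}
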